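\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Corollary \ref{local}}
\newtheorem*{introC}{Theorems \ref{nondist} and \ref{illfounded}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\UA}{\textsf{UA}}

\title{Cofinal types of ultrafilters in extender models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
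We classify the cofinal types of all $\sigma$-complete ultrafilters in the Mitchell--Steel extender models, with no bound on the Mitchell order. More generally, under the Ultrapower Axiom we give complete invariants for the Tukey order on finite iterations of Dodd sound measures. Beyond the normal measures, the Mitchell order produces Tukey reductions. As a result, at sufficiently large cardinals of these models the Tukey order is neither distributive nor well-founded.
\end{abstract}
\maketitle

\section{Introduction}

This article determines when one $\sigma$-complete ultrafilter is Tukey reducible to another in the canonical inner models built from short extenders.

A map between directed sets is a \emph{Tukey map} if every set with bounded image is bounded. One writes $P\le_T Q$ if there is a Tukey map from $P$ to $Q$. The classes of the associated equivalence relation $\equiv_T$ are the \emph{cofinal types}. Filters are directed by reverse inclusion.

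Building on the theory over $\omega$ \cite{DT,RT}, Benhamou and Dobrinen \cite{BD} began the study of cofinal types over a measurable cardinal $\kappa$. The following results are the closest to ours.
\begin{enumerate}
\item In \cite{BD}, the top type of $\kappa$-complete ultrafilters over $\kappa$ is characterized by the failure of Galvin's property, and $U\cdot W\equiv_T U\times W$ is proved for all such ultrafilters. The last theorem there describes the Tukey order as $([o(\kappa)]^{<\omega},\subseteq)$. Its hypotheses are Goldberg's Ultrapower Axiom (\UA), the bound $o(\kappa)<2^{2^\kappa}$, and a ``general minimality conjecture'' on normal measures. Remark \ref{compare} discusses the scope of that description.
\item Benhamou and Goldberg \cite{BG} assume \UA\ and that irreducible ultrafilters are Dodd sound, as is the case in the Mitchell--Steel models. They show that the $\kappa$-complete ultrafilters over $\kappa$ below the top type are the iterated sums of $p$-points. This does not determine the order among those ultrafilters.
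\item Benhamou \cite{B} expresses Tukey reducibility by covers in the ultrapower. He proposes using this to determine the order on $\sigma$-complete ultrafilters under \UA, or at least in Mitchell's models $L[\vec U]$.
\end{enumerate}

\subsection{Main results}
Call an ultrafilter \emph{sound} if its ultrapower is a finite iteration of Dodd sound measures. In the iterable Mitchell--Steel models, \UA\ holds and every $\sigma$-complete ultrafilter is sound.

A Dodd sound measure $W$ over $\kappa$ has a normal projection $D_W$, a \emph{height} $j_W(\kappa)$, and a \emph{width} $w(W)$, which counts the subsets of a typical fiber of the projection onto $D_W$. From the heights and widths of the factors of a sound ultrafilter $U$ we compute two functions $h_U$ and $w_U$, with values in $\mathrm{Ord}\cup\{\infty\}$. Their arguments, called \emph{sites}, are the $\sigma$-complete ultrafilters over sets of normal measures.

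\begin{introA}
Assume \UA, and let $U',U$ be sound. Then $U'\le_T U$ if and only if $h_{U'}(s)\le h_U(s)$ and $w_{U'}(s)\le w_U(s)$ for every site $s$. It suffices to check finitely many sites, which are read off from the factors of $U'$.
\end{introA}

No conjecture, cardinal arithmetic or bound on $o(\kappa)$ is assumed, and $U',U$ may live on different cardinals. For single factors the criterion is as follows.

\begin{introB}
Assume \UA, and let $Z,W_1,\dots,W_n$ be Dodd sound measures over $\kappa$. Then $Z\le_T W_1\times\dots\times W_n$ if and only if some $W_i$ is not a $p$-point, or there are $i,i'$ such that
\[
Z\trianglelefteq W_i,\qquad D_Z=D_{W_{i'}},\qquad w(Z)\le w(W_{i'}).
\]
\end{introB}

In \cite{BD} the Mitchell order $\triangleleft$ serves as an obstruction to Tukey reductions. Here it also creates them, and two measures can jointly give a reduction which neither gives alone. The global structure is therefore very different from a lattice of finite sets.

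\begin{introC}
Assume \UA\ and that every $\sigma$-complete ultrafilter is sound. Consider the cofinal types of $\kappa$-complete ultrafilters over $\kappa$.
\begin{enumerate}
\item If $\kappa$ is $(\kappa+2)$-strong, they form a non-distributive upper semilattice, which contains a chain of $p$-points of order type $(2^\kappa)^+$.
\item If $\kappa$ is a measurable limit of ${<}\kappa$-strong cardinals, they contain an infinite descending chain.
\end{enumerate}
\end{introC}

Section 3 constructs reductions, and Section 4 proves the matching non-reducibility results. The classification is in Section 5 and its applications are in Section 6. Ultrafilters which are not sound, such as $\kappa^+$-supercompactness measures, are not classified here.

\section{Definitions and preliminaries}

From now on all ultrafilters are $\sigma$-complete. Principal ultrafilters are allowed, and they form the least type. The ultrapower by $U$ is $j_U:V\to M_U$. A directed set is \emph{$\nu$-directed} if its subsets of size less than $\nu$ are bounded. We freely use that $P\times Q$ is the least Tukey upper bound of $P$ and $Q$, and that Rudin--Keisler reducibility implies Tukey reducibility.

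\subsection{Sums of directed sets}
Let $F$ be a filter over $I$ and let $P_z$, $z\in I$, be directed sets. The sum $\sum_FP_z$ consists of the functions $p$ with $\dom(p)\in F$ and $p(z)\in P_z$. We put $p\le p'$ if $\dom(p')\subseteq\dom(p)$ and $p(z)\le p'(z)$ on $\dom(p')$. When $F$ and the $P_z$ are ultrafilters, this is isomorphic to a cofinal subset of the usual sum ultrafilter, and we use the same notation for both. The ultrapower by that sum is $j_F$ followed by the ultrapower of $M_F$ by $E=[z\mapsto P_z]_F$, so we also denote it by $F^\frown E$.

Clearly $F\le_T\sum_FP_z$. Also, if $P_z\le_TQ_z$ for almost all $z$, then $\sum_FP_z\le_T\sum_FQ_z$.

Call $t:\prod_zP_z\to Q$ an \emph{$F$-Tukey map} if, whenever $t[\mathcal P]$ is bounded, $\{p(z)\mid p\in\mathcal P\}$ is bounded for $F$-almost all $z$.

\begin{fact}\label{sums}
If $\sum_FP_z\le_TQ$, there is an $F$-Tukey map into $Q$. If there is such a map, then $\sum_FP_z\le_TF\times Q$. In particular, $\sum_FP_z\le_TF\times\prod_{z\in J}P_z$ for every $J\in F$.
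\end{fact}
\begin{proof}
For the first assertion, restrict a Tukey map to the total functions. For the second, send $p$ to $(\dom(p),t(\tilde p))$, where $\tilde p$ is a total extension of $p$.
\end{proof}

\subsection{Height, width and Dodd soundness}
A \emph{measure over $\kappa$} is a nonprincipal $\kappa$-complete ultrafilter $W$ over $\kappa>\omega$. Fix $\pi_W:\kappa\to\kappa$ with $[\pi_W]_W=\kappa$. The \emph{normal projection} of $W$ is $D=D_W=(\pi_W)_*W$, and $k_W:M_D\to M_W$ is the factor map $j_D(f)(\kappa)\mapsto j_W(f)(\kappa)$. The \emph{height} of $W$ is $h(W)=j_W(\kappa)$. We write $Z\triangleleft W$ for $Z\in M_W$, and $Z\trianglelefteq W$ if $Z\triangleleft W$ or $Z=W$. The following is standard; see \cite{K,G}.

\begin{fact}\label{std}
Let $W$ be a measure over $\kappa$.
\begin{enumerate}
\item $M_W$ is closed under $\kappa$-sequences, and $W\notin M_W$.
\item If $A_\beta\in W$ for $\beta$ in a set $Y$ of ordinals, then
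\[
\{u<\kappa\mid u\in A_\beta\text{ for all }\beta\in Y\cap\pi_W(u)\}\in W.
\]
\item $k_W$ fixes $\kappa$ and every subset of $\kappa$. Hence $k_W(a)=k_W[a]$ whenever $|a|\le2^\kappa$ holds in $M_{D_W}$.
\item If $Z\triangleleft W$ is a measure over some $\lambda\le\kappa$, then $h(Z)<h(W)$.
\end{enumerate}
\end{fact}

\begin{definition}
For a measure $W$ over $\kappa$ with $D=D_W$, let
\[
\Lambda(W)=\min_{A\in W}\big[\alpha\mapsto|A\cap\pi_W^{-1}\{\alpha\}|\big]_D,
\qquad w(W)=(2^{\Lambda(W)})^{M_D}.
\]
We call $w(W)$ the \emph{width} of $W$. Fix $A$ attaining the minimum, and put $\Phi_W(\alpha)=A\cap\pi_W^{-1}\{\alpha\}$ and $\ell_W(\alpha)=|\Phi_W(\alpha)|$.
\end{definition}

Recall that $W$ is a $p$-point exactly when $\pi_W$ has fibers of size less than $\kappa$ on a set in $W$, that is, when $\Lambda(W)<j_D(\kappa)$. In this case we choose $A$ so that $\ell_W(\alpha)<\kappa$ for all $\alpha$. If $W$ is normal we take $\pi_W=\id$ and $A=\kappa$, so that $\ell_W(\alpha)=1$ and $w(W)=2$.

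\begin{definition}
A measure $W$ over $\kappa$ is \emph{Dodd sound} if the function $A\mapsto j_W(A)\cap[\id]_W$ on $P(\kappa)$ belongs to $M_W$. An ultrafilter $U$ is \emph{sound} if $j_U$ is the composition of a finite iteration $V=M_0\to\dots\to M_m$, in which $M_{a+1}$ is the ultrapower of $M_a$ by a Dodd sound measure of $M_a$.
\end{definition}

Normal measures are Dodd sound. For the others we have:

\begin{lemma}\label{basic}
Let $W$ be a non-normal Dodd sound measure over $\kappa$, and let $D=D_W$. Then $D\triangleleft W$, $\Lambda(W)>(2^\kappa)^{M_D}$, and $k_W(\eta)<[\id]_W$ for all $\eta<\Lambda(W)$.
\end{lemma}
\begin{proof}
Let $\delta=[\id]_W>\kappa$. Then $D=\{A\mid\kappa\in j_W(A)\cap\delta\}\in M_W$. We have $\delta\in k_W(j_D(\Phi_W)(\kappa))$. If $\Lambda(W)\le(2^\kappa)^{M_D}$, then $\delta$ is in the range of $k_W$ by Fact \ref{std}(3). Thus $k_W$ is onto and $D\in M_W=M_D$, which is impossible. Finally, suppose $\delta\le k_W(\eta)$, where $\eta=[f]_D$. Then $\{u\mid u\le f(\pi_W(u))\}\in W$, so $\Lambda(W)\le|\eta+1|^{M_D}$. As $\Lambda(W)$ is infinite, $\Lambda(W)\le\eta$.
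\end{proof}

The classification uses \UA\ only through the following theorem.

\begin{theorem}[Goldberg {\cite[\S4.3]{G}}]\label{linear}
Assume \UA. Any two distinct Dodd sound measures over $\kappa$ are comparable under $\triangleleft$.
\end{theorem}

By Fact \ref{std}(4), such measures then satisfy $Z\trianglelefteq W$ if and only if $h(Z)\le h(W)$.

Let (H) be the statement that \UA\ holds and every ultrafilter is sound. The next fact is needed only to identify models to which our results apply.

\begin{fact}\label{models}
The iterable Mitchell--Steel models $L[\mathbb E]$ satisfy \textup{(H)}.
\end{fact}

Indeed, these models satisfy \UA, which implies that every ultrapower is a finite iteration of irreducible ones \cite[\S5.3]{G}. By results of Schlutzenberg \cite{S1,S2}, their irreducible ultrafilters are Dodd sound up to isomorphism; see the introduction of \cite{BG} for this formulation. These irreducibles are measures in our sense, because a uniform Dodd sound ultrafilter over a cardinal larger than its completeness $\kappa$ makes $\kappa$ a $\kappa^+$-supercompact cardinal \cite[\S4.3]{G}, and the models have no such cardinals.

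\subsection{Systems of measures}
\begin{definition}
A \emph{system} is a family $\la W_z\mid z\in I\ra$, where $I\subseteq\omega\times\mathrm{Ord}$ is a set, $W_z$ is a Dodd sound measure over a cardinal $\kappa_z$, and $x<\kappa_z$ whenever $z=(i,x)$.
\end{definition}

We abbreviate $D_{W_z},\pi_{W_z},\Phi_{W_z},\ell_{W_z}$ by $D_z,\pi_z,\Phi_z,\ell_z$. For $J\subseteq I$ and a normal measure $D$ over $\kappa$, let $J_\kappa=\{z\in J\mid\kappa_z=\kappa\}$ and $J_D=\{z\in J\mid D_z=D\}$. Both sets have size at most $\kappa$. Put
\[
h_J(\kappa)=\sup_{z\in J_\kappa}(h(W_z)+1),\qquad
w_J(D)=\big(2^{\sup_{z\in J_D}\Lambda(W_z)}\big)^{M_D},
\]
except that $w_J(D)=0$ if $J_D=\emptyset$.

\begin{definition}
\begin{enumerate}
\item $J$ \emph{dominates} a Dodd sound measure $Z$ over $\kappa$ if $Z$ is a $p$-point, $h(Z)<h_J(\kappa)$, and $w(Z)\le w_J(D_Z)$.
\item For $\vec C\in\prod_{z\in J}D_z$, the \emph{shadow} $S(J,\vec C)$ is the set of measurable cardinals $\lambda$ such that $\alpha<\lambda\le\ell_z(\alpha)$ for some $z\in J$ and $\alpha\in C_z$.
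\end{enumerate}
\end{definition}

Shrinking $J$ or the sets $C_z$ can only decrease $h_J$, $w_J$ and the shadow. If $z\in J$ and $W_z$ is not a $p$-point, then $\kappa_z\in S(J,\vec C)$ for every $\vec C$.

\section{Dodd soundness, the Mitchell order, and Tukey maps}

Benhamou and Goldberg \cite{BG} derive a guessing principle from Dodd soundness and use it for ultrafilters which are not $p$-points. We need a fiberwise version, which has content for $p$-points too. The passage from a set in $M_W$ to a map into $W$ is the one in \cite{B}. For a set $H$ of pairs, write $H^\alpha=\{\xi\mid(\alpha,\xi)\in H\}$.

\begin{lemma}\label{guess}
Let $W$ be a non-normal Dodd sound measure over $\kappa$, and let $j=j_{D_W}$. There is a map $G_W:P(\kappa\times\kappa)\to W$ with the following property. If $G_W[\mathcal H]$ is bounded, $H\in j(\mathcal H)$ and $H_0=H\cap(\kappa\times\kappa)$, then
\[
H^\kappa\cap\Lambda(W)=j(H_0)^\kappa\cap\Lambda(W).
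\]
\end{lemma}
\begin{proof}
Let $k=k_W$ and $\gamma=\sup k[\Lambda(W)]$. By Lemma \ref{basic}, $\kappa<\gamma\le[\id]_W$. Since $\Lambda(W)$ is an infinite cardinal of $M_{D_W}$, the ordinal $\gamma$ is closed under G\"odel pairing. By Dodd soundness, the function $H\mapsto j_W(H)\cap(\gamma\times\gamma)$ on $P(\kappa\times\kappa)$ therefore belongs to $M_W$. Hence so does
\[
R=\{H\in j_W(P(\kappa\times\kappa))\mid H^\kappa\cap\gamma=j_W(H\cap(\kappa\times\kappa))^\kappa\cap\gamma\}.
\]
Write $R=[u\mapsto R_u]_W$ and put $G_W(H)=\{u\mid H\in R_u\}$. This set is in $W$ because $j_W(H)\in R$.

If $G_W[\mathcal H]$ is bounded, then $\mathcal H\subseteq R_u$ for almost all $u$, so $j_W(\mathcal H)\subseteq R$. Let $H\in j(\mathcal H)$. Then $k(H)\in R$ and $k(H)\cap(\kappa\times\kappa)=H_0$. For $\xi<\Lambda(W)$ it follows that $(\kappa,k(\xi))\in k(H)$ if and only if $(\kappa,k(\xi))\in j_W(H_0)=k(j(H_0))$. The elementarity of $k$ gives the conclusion.
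\end{proof}

\begin{proposition}\label{universal}
Let $W$ be a Dodd sound measure over $\kappa$ and $D=D_W$. Suppose that, for $D$-almost all $\alpha$, the directed set $Q_\alpha$ is $(2^{|\alpha|})^+$-directed and has size at most $2^{\ell_W(\alpha)}$. Then $\sum_DQ_\alpha\le_TW$.
\end{proposition}
\begin{proof}
We may assume that the hypothesis holds for all $\alpha$. Since $D\le_TW$, it suffices to find a $D$-Tukey map into $W$. If $W$ is normal, each $Q_\alpha$ is finite, hence bounded, and any map works.

Otherwise fix injections $e_\alpha:Q_\alpha\to P(\ell_W(\alpha))$. For $p\in\prod_\alpha Q_\alpha$, let $H_p\subseteq\kappa\times\kappa$ have sections $H_p^\alpha=e_\alpha(p(\alpha))$, and put $t(p)=G_W(H_p)$. Suppose $t[\mathcal P]$ is bounded. For $p\in j_D(\mathcal P)$, the set $H_p$ computed in $M_D$ has $\kappa$-th section $j_D(e)_\kappa(p(\kappa))\subseteq\Lambda(W)$. By Lemma \ref{guess}, if $p,p'\in j_D(\mathcal P)$ and $H_p,H_{p'}$ agree on $\kappa\times\kappa$, then $p(\kappa)=p'(\kappa)$. So $M_D$ satisfies $|\{p(\kappa)\mid p\in j_D(\mathcal P)\}|\le2^\kappa$. By \L o\'s's theorem, for almost all $\alpha$ the set $\{p(\alpha)\mid p\in\mathcal P\}$ has size at most $2^{|\alpha|}$, and is therefore bounded.
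\end{proof}

\begin{corollary}\label{absorb}
Let $W$ be a non-normal Dodd sound measure over $\kappa$. Suppose that, in $M_W$, $E$ is a $(2^\kappa)^+$-complete ultrafilter over a set of size at most $k_W(\Lambda(W))$. Then $W^\frown E\equiv_TW$.
\end{corollary}
\begin{proof}
Write $E=[u\mapsto E_u]_W$ so that, for $u\in\Phi_W(\alpha)$, $E_u$ is a $(2^{|\alpha|})^+$-complete ultrafilter over a set of size at most $\ell_W(\alpha)$. Almost all $\ell_W(\alpha)$ are infinite, so Proposition \ref{universal} applies to $Q_\alpha=\prod_{u\in\Phi_W(\alpha)}E_u$. A $D_W$-Tukey map $\prod_\alpha Q_\alpha\to W$ induces a $W$-Tukey map $\prod_uE_u\to W$, since $\bigcup_{\alpha\in C}\Phi_W(\alpha)\in W$ for all $C\in D_W$. Now apply Fact \ref{sums}.
\end{proof}

The next theorem turns the Mitchell order into Tukey reductions. It will be important that the maps do not depend on $J$.

\begin{theorem}\label{positive}
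Assume \UA. Let $\la W_z\mid z\in I\ra$ be a system and $Z$ a Dodd sound $p$-point over $\kappa$. There are maps $t_z:Z\to W_z$, for $z\in I_\kappa$, such that whenever $J\subseteq I$ dominates $Z$, the map $B\mapsto\la t_z(B)\mid z\in J_\kappa\ra$ is a Tukey map.
\end{theorem}
\begin{proof}
Let $D=D_Z$ and $j=j_D$. If $Z$ is normal, put $t_z(B)=\pi_z^{-1}[B]$ for $z\in I_D$, and $t_z(B)=\kappa$ otherwise. The maps of the first kind are Tukey maps, and a dominating $J$ meets $I_D$.

Suppose $Z$ is not normal. Let $m(\alpha)<\kappa$ be the least cardinal with $2^{m(\alpha)}=2^{\ell_Z(\alpha)}$. Then $\mu=[m]_D$ is infinite, and in $M_D$ it is the least cardinal with $2^\mu\ge w(Z)$. Fix injections $e_\alpha:P(\Phi_Z(\alpha))\to P(m(\alpha))$. For $B\subseteq\kappa$, define $H_B\subseteq\kappa\times\kappa$ by $H_B^\alpha=e_\alpha(B\cap\Phi_Z(\alpha))$.

Put $t_z(B)=t_z^0(B)\cap t_z^1(B)$, where
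\begin{itemize}
\item $t_z^0(B)=G_{W_z}(H_B)$ if $D_z=D$ and $W_z$ is not normal;
\item $t_z^1(B)=B$ if $Z=W_z$;
\item $t_z^1(B)=\{u\mid B\cap\pi_z(u)\in f_z(u)\}$ if $Z\triangleleft W_z$, with $Z=[f_z]_{W_z}$;
\end{itemize}
and the value is $\kappa$ in all other cases. If $Z\trianglelefteq W_z$, then $t_z^1(B)$ is defined for all $B\subseteq\kappa$, and it lies in $W_z$ exactly when $B\in Z$. Moreover, for each $u$ there is $\beta<\kappa$ such that $B\cap\beta$ decides whether $u\in t_z^1(B)$.

Suppose that $J$ dominates $Z$, that $\emptyset\ne\mathcal B\subseteq Z$, and that $t_z[\mathcal B]$ is bounded for all $z\in J_\kappa$. We must show $\bigcap\mathcal B\in Z$. Let $\Phi^*=j(\Phi_Z)(\kappa)$. We claim that for every $B\in j(\mathcal B)$, with $B_0=B\cap\kappa$,
\begin{equation}\label{standardpart}
B_0\in Z\qquad\text{and}\qquad B\cap\Phi^*=j(B_0)\cap\Phi^*.
\end{equation}

By Theorem \ref{linear} there is $z\in J_\kappa$ with $Z\trianglelefteq W_z$. By elementarity, for each $\beta<\kappa$ some member of $\mathcal B$ agrees with $B_0$ below $\beta$. Hence $t_z^1(B_0)\supseteq\bigcap t_z[\mathcal B]\in W_z$, and so $B_0\in Z$.

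Next let $H$ be the set $H_B$ computed in $M_D$. As $j$ fixes $\Phi_Z(\alpha)$ and $e_\alpha$ for $\alpha<\kappa$, we have $H\cap(\kappa\times\kappa)=H_{B_0}$. By Lemma \ref{guess}, $H^\kappa$ and $j(H_{B_0})^\kappa$ agree below $\Lambda(W_z)$ for every $z\in J_D$ with $W_z$ not normal. The supremum of these cardinals is at least $\mu$, because $w(Z)\le w_J(D)$. Both sections are subsets of $\mu$, so they are equal. Since $j(e)_\kappa$ is injective, \eqref{standardpart} follows.

Consider $a=\{B\cap\Phi^*\mid B\in j(\mathcal B)\}\in M_D$. By \eqref{standardpart}, members of $j(\mathcal B)$ which agree below $\kappa$ agree on $\Phi^*$. So $|a|\le2^\kappa$ in $M_D$, and $k_Z(a)=k_Z[a]$. Also by \eqref{standardpart}, $[\id]_Z\in k_Z(b)$ for every $b\in a$. Thus $[\id]_Z$ belongs to every member of $k_Z(a)$, and hence to every member of $j_Z(\mathcal B)$. This says that $\bigcap\mathcal B\in Z$.
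\end{proof}

\section{Obstructions to Tukey reductions}

The diagonalizations in this section descend from the canonization of cofinal maps in \cite{DT,RT,BD}. We isolate the property which they use.

\begin{definition}
Let $c:X\to\mathrm{Ord}$ and $X_{\le\beta}=\{u\in X\mid c(u)\le\beta\}$. A filter $P$ over $X$ is \emph{graded} by $c$ if the following holds for every set $Y$ of ordinals: if $A\in P$, and $A\cap X_{\le\beta}\subseteq A_\beta\in P$ for each $\beta\in Y$, then $A\cap\bigcap_{\beta\in Y}A_\beta\in P$.
\end{definition}

\begin{lemma}\label{transfer}
Let $P$ be a graded filter over $X$, and $q$ an ultrafilter over a set of ordinals. Suppose that the directed set $Q_y$ is $(2^{|X_{\le y}|})^+$-directed for $q$-almost all $y$. If $\sum_qQ_y\le_TP$, then $Q_y\le_TP$ for $q$-almost all $y$.
\end{lemma}
\begin{proof}
Let $t:\prod_yQ_y\to P$ be $q$-Tukey. For $A\in P$ put $f_y(A)=\{p(y)\mid A\subseteq t(p)\}$. This set grows as $A$ shrinks, and for fixed $A$ it is bounded for almost all $y$. Call $a\subseteq X_{\le y}$ \emph{$y$-good} if $f_y(a\cup A')$ is bounded for every $A'\in P$.

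For each $A\in P$, the set $A\cap X_{\le y}$ is $y$-good for almost all $y$. Otherwise, for almost all $y$ we can choose $A_y\in P$ containing $A\cap X_{\le y}$ with $f_y(A_y)$ unbounded. Then $A^*=A\cap\bigcap_yA_y$ is in $P$, and almost all $f_y(A^*)$ are unbounded, a contradiction.

It follows that almost every $y$ has the following property: for each $b\in Q_y$ there is $t_y(b)\in P$ such that $b\in f_y(t_y(b))$ and $t_y(b)\cap X_{\le y}$ is $y$-good. If not, choose $p$ so that $p(y)$ is a counterexample for almost all $y$, and apply the preceding paragraph to $A=t(p)$.

Fix such a $y$ at which the directedness hypothesis holds, and let $A\in P$. If $A\subseteq t_y(b)$, then $b\in f_y(a\cup A)$ for the $y$-good set $a=t_y(b)\cap X_{\le y}$. So $\{b\mid A\subseteq t_y(b)\}$ is covered by at most $2^{|X_{\le y}|}$ bounded sets, and is bounded. Thus $t_y$ is a Tukey map.
\end{proof}

Part (1) of the next lemma extends the Mitchell order obstruction of \cite{BD}. Its proof uses the closure of the graph of a Tukey map, an idea from Solecki and Todorcevic \cite{ST}.

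\begin{lemma}\label{obstruct}
Let $Z$ be a measure over $\kappa$. Let $P$ be a filter over $X\subseteq V_\kappa$, graded by $c:X\to\kappa$, with $|X_{\le\beta}|<\kappa$ for all $\beta<\kappa$. If $Z\le_TP$, then
\begin{enumerate}
\item $P\notin M_Z$;
\item $c[X]\in D_Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $t:Z\to P$ be a Tukey map, and put
\[
T=\{(\beta,B\cap\beta,t(B)\cap X_{\le\beta})\mid\beta<\kappa,\ B\in Z\}.
\]
We claim that a set $B\subseteq\kappa$ is in $Z$ if and only if there is $A\in P$ with $(\beta,B\cap\beta,A\cap X_{\le\beta})\in T$ for all $\beta<\kappa$. If $B\in Z$, take $A=t(B)$. Conversely, given $A$, let $B_\beta\in Z$ witness that the $\beta$-th triple is in $T$. As $P$ is graded, $\{t(B_\beta)\mid\beta<\kappa\}$ is bounded. So $\bigcap_\beta B_\beta\in Z$, and this intersection is contained in $B$.

The sets $X,c,T$ are subsets of $V_\kappa$ and so belong to $M_Z$. Thus $P\in M_Z$ would give $Z\in M_Z$.

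(2) Let $D=D_Z$ and $j=j_D$, and fix a Tukey map $t:D\to P$. For $A\in P$, let $f(A)$ be the intersection of $\kappa$ and all $B\in D$ with $A\subseteq t(B)$. Then $f:P\to D$ is monotone and $f(t(B))\subseteq B$. Define
\[
\mathcal F_\alpha=\{a\subseteq X_{\le\alpha}\mid\alpha\in f(a\cup A')\text{ for all }A'\in P\},
\]
and put $g(A)=\{\alpha<\kappa\mid A\cap X_{\le\alpha}\in\mathcal F_\alpha\}$ for every $A\subseteq X$. The function $g$ is defined from subsets of $V_\kappa$, so $g\in M_D$.

Let $A\in P$. Clearly $g(A)\subseteq f(A)$. For each $\alpha\notin g(A)$ choose $A_\alpha\in P$ containing $A\cap X_{\le\alpha}$ with $\alpha\notin f(A_\alpha)$. Then $f(A\cap\bigcap_\alpha A_\alpha)\subseteq g(A)$, so $g(A)\in D$. Consequently
\[
D=\{B\subseteq\kappa\mid g(A)\in D\text{ and }g(A)\subseteq B\text{ for some }A\subseteq X\}.
\]
Suppose $c[X]\notin D$. Then $j(c)$ omits the value $\kappa$, so $j(A)\cap j(X)_{\le\kappa}=A$ for all $A\subseteq X$. Hence $g(A)\in D$ if and only if $A\in j(\mathcal F)_\kappa$. The last display now defines $D$ in $M_D$, a contradiction.
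\end{proof}

\begin{theorem}\label{negative}
Assume \UA. Let $\la W_z\mid z\in J\ra$ be a system and $\vec C\in\prod_{z\in J}D_z$. Let $q$ be an ultrafilter over a set of ordinals, and let $Z_y$ be Dodd sound measures over cardinals $\lambda_y>y$, with $\lambda_y\notin S(J,\vec C)$ for almost all $y$. If $\sum_qZ_y\le_T\prod_{z\in J}W_z$, then $J$ dominates $Z_y$ for almost all $y$.
\end{theorem}
\begin{proof}
Shrink $\vec C$ so that $x<\min C_z$ for $z=(i,x)$. Put
\[
X=\{(z,u)\mid z\in J\text{ and }u\in\Phi_z(\alpha)\text{ for some }\alpha\in C_z\},\qquad c(z,u)=\pi_z(u).
\]
Let $P$ consist of the subsets of $X$ whose $z$-th section is in $W_z$ for all $z\in J$. Then $P\equiv_T\prod_{z\in J}W_z$. By Fact \ref{std}(2), applied in each section, $P$ is graded by $c$.

Let $\lambda\notin S(J,\vec C)$ be measurable and $\beta<\lambda$. The set $X_{\le\beta}$ is the union of the sets $\{z\}\times\Phi_z(\alpha)$ with $z=(i,x)$, $\alpha\in C_z$ and $x<\alpha\le\beta$. There are fewer than $\lambda$ of these, each of size $\ell_z(\alpha)<\lambda$. So $|X_{\le\beta}|<\lambda$. Lemma \ref{transfer} now gives $Z_y\le_TP$ for almost all $y$.

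It remains to show that $J$ dominates any Dodd sound measure $Z\le_TP$ over a cardinal $\kappa\notin S(J,\vec C)$. Let $D=D_Z$ and $j=j_D$. The product of the $W_z$ with $\kappa_z>\kappa$ is $(2^\kappa)^+$-directed, so every map from $Z$ into it has bounded range. We may therefore discard these indices. We may also shrink $\vec C$ so that $C_z\notin D$ for $z\notin J_D$. Redefine $X$ and $P$ accordingly. Now $|J|\le\kappa$, and Lemma \ref{obstruct} applies.

\emph{Height.} We have $P\notin M_Z$, and $M_Z$ is closed under $\kappa$-sequences. So $W_z\notin M_Z$ for some $z\in J$. Necessarily $\kappa_z=\kappa$, and Theorem \ref{linear} gives $h(Z)\le h(W_z)<h_J(\kappa)$.

\emph{Width.} If $z=(i,x)\in j(J)$ and $\kappa\in j(\vec C)_z$, then $x<\kappa$. Thus $z\in J$ and $C_z\in D$, so $z\in J_D$. It follows that
\begin{equation}\label{fiber}
j(X)_{\le\kappa}=X\cup\bigcup_{z\in J_D}\{z\}\times j(\Phi_z)(\kappa),
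\end{equation}
where the second part consists of the points of grade $\kappa$. By Lemma \ref{obstruct}(2) this part is nonempty. So $J_D\ne\emptyset$, which finishes the proof if $Z$ is normal.

Suppose $Z$ is not normal, and let $\mu=\max(\kappa,\sup_{z\in J_D}\Lambda(W_z))$. The $W_z$ with $z\in J_D$ are $p$-points, since $\kappa\notin S(J,\vec C)$. As $j(\kappa)$ has cofinality greater than $\kappa$, we get $\mu<j(\kappa)$. By \eqref{fiber}, $|j(X)_{\le\kappa}|\le\mu$ in $M_D$.

Assume toward a contradiction that $w(Z)>(2^\mu)^{M_D}$. Write $\mu=[m]_D$, with each $m(\alpha)$ an infinite cardinal, and let $\nu_\alpha=(2^{m(\alpha)})^+$. For almost all $\alpha$ we have $|\alpha|,|X_{\le\alpha}|\le m(\alpha)$ and $\nu_\alpha\le2^{\ell_Z(\alpha)}$. By Proposition \ref{universal}, $\sum_D\nu_\alpha\le_TZ\le_TP$. By Lemma \ref{transfer}, for some $\alpha$ there is a Tukey map from $\nu_\alpha$ to $\prod_{z\in J}W_z$.

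The product of the factors with $\kappa_z\le m(\alpha)$ has size at most $2^{m(\alpha)}$. So that part of the map is constant on an unbounded subset of $\nu_\alpha$. The other factors have $\kappa_z>\nu_\alpha$, so the rest of the map has bounded range. Thus an unbounded set has bounded image, a contradiction.

Hence $w(Z)\le(2^\mu)^{M_D}<j(\kappa)$, and $Z$ is a $p$-point. Lemma \ref{basic} rules out $\mu=\kappa$, so $(2^\mu)^{M_D}=w_J(D)$.
\end{proof}

\section{The Tukey classes of sound ultrafilters}

We first put sound ultrafilters in a normal form, in which each measure lives above the ordinal indexing it.

\begin{definition}
A \emph{presentation} of $U$ consists of ultrafilters $q_i$ over sets of ordinals $Y_i$, for $i<n$, and a system $\la W_z\mid z\in I\ra$ with $I=\bigcup_{i<n}\{i\}\times Y_i$. Setting $q_n=U$, we require that $q_0$ is principal and that
\[
q_{i+1}\equiv_T\sum\nolimits_{q_i}W_{(i,x)}\qquad(i<n).
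\]
The \emph{filter of the presentation} is the filter $F$ of all $J\subseteq I$ whose $i$-th section is in $q_i$ for each $i<n$.
\end{definition}

Note that $\sum_FW_z$ is the product of the $n$ sums above, and that $q_i\le_Tq_{i+1}$. Together with Fact \ref{sums} and induction on $i$, this gives
\begin{equation}\label{sandwich}
\sum\nolimits_FW_z\le_TU\le_T\prod_{z\in J}W_z\qquad\text{for all }J\in F.
\end{equation}

\begin{lemma}\label{normalform}
Let $U$ be sound. Then $j_U$ is given by a finite iteration of Dodd sound measures with strictly increasing critical points, and $U$ has a presentation.
\end{lemma}
\begin{proof}
Consider iterations $\la M_a,j_{ab}\mid a\le b\le m\ra$ of a fixed length which witness soundness. Let $E_a\in M_a$ be the measure used at stage $a$, over $\kappa_a$. Choose the iteration so that the sequence of heights $j_{a,a+1}(\kappa_a)$ is lexicographically least.

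Suppose $\kappa_{a+1}\le\kappa_a$, and work in $M_a$ with $W=E_a$ and $Z=E_{a+1}$. As $M_W$ is closed under $\kappa_a$-sequences, $Z$ is a measure, and the ultrapower embedding of $M_W$ by $Z$ is $j_Z\restriction M_W$. Its target is contained in $M_Z$, so $Z$ is Dodd sound. Since $j_Z\circ j_W=j_Z(j_W)\circ j_Z$, we may replace the steps $W,Z$ by $Z,j_Z(W)$. This contradicts minimality, by Fact \ref{std}(4). So the critical points increase.

Say that a tuple $\vec\xi$ \emph{generates $M_b$ over $M_a$} if every element of $M_b$ has the form $j_{ab}(f)(\vec\xi)$ with $f\in M_a$. Call $a$ a \emph{cut} if $a=m$, or if $M_a$ is generated over $V$ by finitely many ordinals below $\kappa_a$. In the latter case, by pairing, $j_{0a}=j_q$ for an ultrafilter $q$ over an ordinal with $[\id]_q<\kappa_a$. Clearly $0$ is a cut.

We claim that for every cut $a<m$ there is a cut $b>a$ such that, in $M_a$, $j_{ab}$ is the ultrapower embedding of an ultrafilter Tukey equivalent to $E_a$. If $E_a$ is normal, take $b=a+1$. Otherwise let $\theta=k_{E_a}(\Lambda(E_a))>\kappa_a$, computed in $M_a$. Then $M_{a+1}$ is generated over $M_a$ by $\kappa_a$ and an ordinal below $\theta$, namely the position of $[\id]_{E_a}$ in an enumeration of its fiber. So $M_{a+1}$ is generated over $V$ by finitely many ordinals below $\theta$.

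Let $b>a$ be least such that $b=m$ or $\kappa_b>j_{a+1,b}(\theta)$. For $a<d<b$ we have $[\id]_{E_d}<j_{d,d+1}(\kappa_d)\le j_{a+1,d+1}(\theta)$. Hence $M_b$ is generated over $V$, and so over $M_{a+1}$, by finitely many ordinals below $j_{a+1,b}(\theta)$. Thus $b$ is a cut. Moreover $j_{a+1,b}$, being definable over $M_{a+1}$, is the ultrapower embedding of an ultrafilter $E\in M_{a+1}$ over $\theta^{<\omega}$. This $E$ is principal or $\kappa_{a+1}$-complete. Corollary \ref{absorb}, applied in $M_a$, proves the claim.

Let $q,q'$ be ultrafilters giving $j_{0a},j_{0b}$ as above, with $q'=U$ if $b=m$, and write $E_a=[x\mapsto W_x]_q$. By \L o\'s's theorem, $q'$ is isomorphic to a $q$-sum of ultrafilters which are almost all Tukey equivalent to the corresponding $W_x$. Also almost every $W_x$ is a Dodd sound measure over a cardinal above $x$, and we restrict $q$ to the set of such $x$. Starting from $0$ and repeating the claim until $m$ is reached, we obtain a presentation.
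\end{proof}

\begin{definition}
A \emph{site} is an ultrafilter $s$ over a set of normal measures. Write $\kappa_D$ for the cardinal carrying $D$. Fix a presentation of $U$ with filter $F$.

The site $s$ is \emph{covered} by $U$ if, for all $J\in F$ and $\vec C\in\prod_{z\in J}D_z$, we have $\kappa_D\in S(J,\vec C)$ for $s$-almost all $D$. In this case put $h_U(s)=w_U(s)=\infty$. Otherwise put
\[
h_U(s)=\min_{J\in F}\,[D\mapsto h_J(\kappa_D)]_s,\qquad
w_U(s)=\min_{J\in F}\,[D\mapsto w_J(D)]_s.
\]
The \emph{sites of the presentation} are the images of the $q_i$, $i<n$, under the maps $x\mapsto D_{(i,x)}$.
\end{definition}

If $s$ is not covered, then by monotonicity a single pair $(J,\vec C)$ witnesses this and attains both minima.

\begin{theorem}\label{main}
Assume \UA. Let $U$ and $U'$ be sound. Fix presentations with systems $\la W_z\mid z\in I\ra$ and $\la Z_y\mid y\in I'\ra$ and filters $F$ and $F'$, respectively, where $Z_y$ is over $\lambda_y$. The following are equivalent.
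\begin{enumerate}
\item $U'\le_TU$.
\item For all $J\in F$ and $\vec C\in\prod_{z\in J}D_z$, for $F'$-almost all $y$, either $\lambda_y\in S(J,\vec C)$ or $J$ dominates $Z_y$.
\item $h_{U'}(s)\le h_U(s)$ and $w_{U'}(s)\le w_U(s)$ for every site $s$.
\item These inequalities hold at the finitely many sites of the presentation of $U'$.
\end{enumerate}
In particular, the pair $(h_U,w_U)$ does not depend on the presentation, and it is a complete invariant for the cofinal type of $U$.
\end{theorem}
\begin{proof}
By a \emph{level} we mean one of the sums $\sum_qZ_y$ in the presentation of $U'$. Within a level we identify $y=(i,x)$ with the ordinal $x$, so that $y<\lambda_y$. Condition (2) can be checked one level at a time.

$(1)\Rightarrow(2)$. Fix $J,\vec C$ and a level. By \eqref{sandwich}, $\sum_qZ_y\le_TU'\le_TU\le_T\prod_{z\in J}W_z$. Either almost all $\lambda_y$ lie in $S(J,\vec C)$, or Theorem \ref{negative} applies.

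$(2)\Rightarrow(1)$. For each level we construct a $q$-Tukey map $T:\prod_yZ_y\to\sum_FW_z$. By Fact \ref{sums} and \eqref{sandwich} this gives $\sum_qZ_y\le_Tq\times U$, and (1) follows by induction on the levels.

Fix $z\in I$. For $\alpha<\kappa_z$, let $Q_{z,\alpha}$ be the product of those $Z_y$ with $\alpha<\lambda_y\le\ell_z(\alpha)$. It is $(2^{|\alpha|})^+$-directed. Since $y<\lambda_y$, it has at most $\ell_z(\alpha)$ factors, so its size is at most $2^{\ell_z(\alpha)}$. By Proposition \ref{universal} there is a $D_z$-Tukey map $\prod_\alpha Q_{z,\alpha}\to W_z$. For $p\in\prod_yZ_y$, let $T_z^0(p)$ be its value on the sequence of restrictions of $p$.

Let $N_z$ be the set of $y$ such that $Z_y$ is a $p$-point over $\kappa_z$. For $y\in N_z$, let $t_{y,z}:Z_y\to W_z$ be the map which Theorem \ref{positive} gives for $Z_y$. We combine these maps by a diagonal intersection, as in the product theorem of \cite{BD}:
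\[
T_z^1(p)=\{u\mid u\in t_{y,z}(p(y))\text{ for all }y\in N_z\cap\pi_z(u)\}\in W_z.
\]
Let $T(p)$ be the total function $z\mapsto T_z^0(p)\cap T_z^1(p)$.

Suppose $T[\mathcal P]$ is bounded, say by $\la A_z\mid z\in J\ra$ with $J\in F$. Put $\mathcal P_y=\{p(y)\mid p\in\mathcal P\}$. For $z\in J$, the choice of $T_z^0$ gives $C_z\in D_z$ such that $\mathcal P_y$ is bounded whenever $\alpha<\lambda_y\le\ell_z(\alpha)$ for some $\alpha\in C_z$. So $\mathcal P_y$ is bounded if $\lambda_y\in S(J,\vec C)$. For $z\in J$ and $y\in N_z$, the set $A_z\setminus\pi_z^{-1}[y+1]\in W_z$ bounds $t_{y,z}[\mathcal P_y]$. So $\mathcal P_y$ is also bounded if $J$ dominates $Z_y$. By (2), almost every $\mathcal P_y$ is bounded.

$(2)\Rightarrow(3)$. We may assume that $s$ is not covered by $U$. Take $(J,\vec C)$ witnessing this and attaining both minima. Let $S=S(J,\vec C)$, and let $J'\in F'$ be the set of $y$ satisfying the alternative in (2).

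We first find $\vec C'$ with $S(J',\vec C')\subseteq S$. Let $y\in J'$, $\lambda=\lambda_y$ and $D=D_{Z_y}$. If $\alpha<\lambda\le\ell_z(\alpha)$ with $z\in J$ and $\alpha\in C_z$, take $C'_y=\lambda\setminus\alpha$. Otherwise $J$ dominates $Z_y$. Suppose that $\nu$ is measurable in $M_D$ and $\lambda<\nu\le\Lambda(Z_y)$. Then $\nu<w_J(D)$. As $\nu$ is inaccessible in $M_D$ and $|J_D|\le\lambda$, there is $z\in J_D$ with $\nu\le\Lambda(W_z)=j_D(\ell_z)(\lambda)$. Since $\lambda\in j_D(C_z)$, we get $\nu\in j_D(S)$. By \L o\'s's theorem there is $C'_y\in D$ such that, for $\beta\in C'_y$, all measurable cardinals in $(\beta,\ell_{Z_y}(\beta)]$ lie in $S$. This defines $\vec C'$, and shows that $s$ is not covered by $U'$.

Now let $D$ be a normal measure over some $\lambda\notin S$. Then $J$ dominates $Z_y$ for all $y\in J'_\lambda$, so $h_{J'}(\lambda)\le h_J(\lambda)$. Also $w_{J'}(D)\le w_J(D)$. This is clear if every $Z_y$ with $y\in J'_D$ is normal. Otherwise, by Lemma \ref{basic}, $w_J(D)=(2^\mu)^{M_D}$ for some $\mu>\lambda$, and in $M_D$ we compute
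\[
w_{J'}(D)\le\prod_{y\in J'_D}2^{\Lambda(Z_y)}\le(2^\mu)^\lambda=w_J(D).
\]
Both inequalities hold for $s$-almost all $D$, which proves (3).

$(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(2)$. Fix $J,\vec C$ and a level, with site $s$. If $s$ is covered by $U$, then $\lambda_y\in S(J,\vec C)$ for almost all $y$. Otherwise, by (4), $s$ is not covered by $U'$ either. Take $(J',\vec C')$ witnessing this and attaining both minima for $U'$. Almost every $y$ of the level lies in $J'$ and has $\lambda_y\notin S(J',\vec C')$, so $Z_y$ is a $p$-point. By (4), almost every $y$ also satisfies
\[
h(Z_y)<h_{J'}(\lambda_y)\le h_J(\lambda_y),\qquad
w(Z_y)\le w_{J'}(D_{Z_y})\le w_J(D_{Z_y}).
\]
So $J$ dominates almost every $Z_y$.
\end{proof}

\section{The Tukey order in extender models}

By Fact \ref{models}, Theorem \ref{main} classifies all $\sigma$-complete ultrafilters of the Mitchell--Steel models. We now describe some features of the resulting order.

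\begin{corollary}\label{local}
Assume \UA, and let $Z,W_1,\dots,W_n$ be Dodd sound measures over $\kappa$. Then $Z\le_T W_1\times\dots\times W_n$ if and only if some $W_i$ is not a $p$-point, or there are $i,i'$ such that $Z\trianglelefteq W_i$, $D_Z=D_{W_{i'}}$ and $w(Z)\le w(W_{i'})$.
\end{corollary}
\begin{proof}
If $W_i$ is not a $p$-point, Proposition \ref{universal} with $Q_\alpha=Z$ gives $Z\le_TD_{W_i}\cdot Z\le_TW_i$. This case is due to Benhamou and Goldberg \cite{BG}. Otherwise, regard the $W_i$ as a system. Its shadows omit $\kappa$, and the stated condition says that it dominates $Z$; note that $w(Z)\le w(W_{i'})$ makes $Z$ a $p$-point. Apply Theorem \ref{positive}, and Theorem \ref{negative} with $q$ principal.
\end{proof}

\begin{remark}\label{compare}
For finite products of normal measures over $\kappa$, Corollary \ref{local} gives the inclusion order on finite sets found in \cite{BD}. The conjecture assumed there says that a normal measure Tukey below such a product is one of the factors. This is an instance of Lemma \ref{obstruct}(2).

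The description in \cite{BD} is stated for all $\kappa$-complete ultrafilters over $\kappa$. In that form it needs amending, because an iteration of normal measures need not be a product. For example, let $\kappa$ be the least measurable limit of measurable cardinals, so that $o(\kappa)=1$. Let $D$ be its normal measure, and let $W^n_\alpha$ be a normal measure over the $n$-th measurable cardinal above $\alpha$. The sums $\sum_DW_\alpha^n$ are $\kappa$-complete. Their second levels have different nonprincipal sites, so by Theorem \ref{main} they are pairwise Tukey incomparable.
\end{remark}

To obtain non-normal Dodd sound measures we use the following construction. Assume (H). Let $i:V\to N$ have critical point $\kappa$, let $f:\kappa\to V_\kappa$, and let $a\in i(f)(\kappa)$. Let $U$ be the ultrafilter derived from $i$ using $(\kappa,a)$. It concentrates on $\bigcup_{\alpha<\kappa}\{\alpha\}\times f(\alpha)$, so it is isomorphic to a $p$-point over $\kappa$. The factor map $M_U\to N$ fixes $\kappa$ and its subsets, and sends some $\bar a$ to $a$.

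Let $W$ be the first measure of an iteration for $U$ with increasing critical points. Then $j_U=e\circ j_W$, where $e$ is definable over $M_W$ and $e(\kappa)=\kappa$. In particular $\bar a\in M_U\subseteq M_W$, and $D_W$ is the normal measure derived from $i$. Being Rudin--Keisler below $U$, the Dodd sound measure $W$ is a $p$-point. We say that $W$ is \emph{obtained from $(i,a)$}.

The types of $\kappa$-complete ultrafilters over $\kappa$ form an upper semilattice by \cite{BD}. Recall that an upper semilattice is \emph{distributive} if $x\le y_0\vee y_1$ implies $x=x_0\vee x_1$ for some $x_0\le y_0$ and $x_1\le y_1$.

\begin{theorem}\label{nondist}
Assume \textup{(H)}, and let $\kappa$ be $(\kappa+2)$-strong. There is a Tukey chain of $p$-points over $\kappa$ of order type $(2^\kappa)^+$, and the semilattice of types of $\kappa$-complete ultrafilters over $\kappa$ is not distributive.
\end{theorem}
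\begin{proof}
Let $i:V\to N$ have critical point $\kappa$ with $V_{\kappa+2}\subseteq N$, and let $D$ be the derived normal measure. If $a\subseteq P(\kappa)$ and $W$ is obtained from $(i,a)$, then $a=\bar a\in M_W$. Each $M_W$ contains only $2^\kappa$ subsets of $P(\kappa)$. So there are at least $(2^\kappa)^+$ Dodd sound $p$-points with normal projection $D$. Their widths lie below $j_D(\kappa)$, which has size $2^\kappa$, so $(2^\kappa)^+$ of them have the same width. By Corollary \ref{local}, the Tukey order on these is the well-order $\trianglelefteq$. This gives the chain.

Every $a\subseteq P(\kappa)$ belongs to $M_{D'}$ for some normal measure $D'$ over $\kappa$, by an argument of Solovay \cite{SRK}. Indeed, being a counterexample depends only on $V_{\kappa+2}$. If there were one, then $N$, and hence $M_D$, would have one. The factor map $M_D\to N$ fixes a counterexample $a\in M_D$, so $a$ is a counterexample in $V$. This contradicts $a\in M_D$.

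Take $W\triangleleft Z$ in the chain, and a normal measure $D'$ with $Z\triangleleft D'$. By Corollary \ref{local}, $Z\le_TW\times D'$ and $Z\not\le_TW$. Suppose $Z\equiv_TU_0\times U_1$ for $\kappa$-complete ultrafilters $U_0\le_TW$ and $U_1\le_TD'$ over $\kappa$. Then $U_1$ is nonprincipal, and its normal projection is Tukey below both $Z$ and $D'$. By Corollary \ref{local} that projection equals both $D$ and $D'$. But $h(D)<h(Z)<h(D')$.
\end{proof}

No chain of $p$-points can be longer, by \cite{BD}. Finally, although the invariants take ordinal values, the order need not be well-founded.

\begin{theorem}\label{illfounded}
Assume \textup{(H)}, and let $\kappa$ be a measurable limit of ${<}\kappa$-strong cardinals. There are $\kappa$-complete ultrafilters $U_1>_TU_2>_T\cdots$ over $\kappa$.
\end{theorem}
\begin{proof}
Define by recursion on $\gamma$ when an interval $(a,b]$ is \emph{$\gamma$-rich}. It must contain pairwise disjoint nonempty intervals $(a_\beta,\lambda_\beta]$, for $\beta<\gamma$, such that each $\lambda_\beta$ carries a non-normal Dodd sound $p$-point $W$ for which $(\alpha,\ell_W(\alpha)]$ is $\beta$-rich for $D_W$-almost all $\alpha$. Richness depends only on $V_{b+\omega}$ and passes to larger intervals.

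\begin{claim}
For all $a,\gamma<\kappa$ there is $b<\kappa$ such that $(a,b]$ is $\gamma$-rich.
\end{claim}
\begin{proof}[Proof of claim]
We use induction on $\gamma$. As $\kappa$ is regular, it suffices to find, for each $\beta<\gamma$, arbitrarily large $\lambda<\kappa$ carrying a suitable $W$. For $\alpha<\kappa$, let $g(\alpha)<\kappa$ be the least infinite cardinal above $\alpha$ such that $(\alpha,g(\alpha)]$ is $\beta$-rich.

Let $\lambda\in(\beta,\kappa)$ be ${<}\kappa$-strong. Take $i:V\to N$ with critical point $\lambda$, $i(\lambda)>g(\lambda)$ and $V_{g(\lambda)+\omega}\subseteq N$. Then $i(g)(\alpha)=g(\alpha)\le g(\lambda)$ for $\alpha\le\lambda$, and in particular $g[\lambda]\subseteq\lambda$. Let $x$ be the function $A\mapsto i(A)\cap g(\lambda)$ on $P(\lambda)$. Obtain $W$ from $(i,x)$, using $f(\alpha)=V_{g(\alpha)+\omega}$, and let $e,\bar x$ be as in that construction.

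Put $\eta=j_W(g)(\lambda)$. Then $j_W(A)\cap\eta=e^{-1}[\bar x(A)]$, so the function $A\mapsto j_W(A)\cap\eta$ belongs to $M_W$. Suppose $\Lambda(W)<[g]_{D_W}$. Then $M_W$ is generated over $V$ by $\lambda$ and an ordinal below $k_W(\Lambda(W))<\eta$. By pairing, $[\id]_W=j_W(r)(\zeta)$ for some $r:\lambda\to\lambda$ and $\zeta<\eta$. Thus $W=\{A\mid\zeta\in j_W(r^{-1}[A])\}\in M_W$, which is impossible. So $\ell_W(\alpha)\ge g(\alpha)$ for almost all $\alpha$, as required.
\end{proof}

Fix a normal measure $D$ over $\kappa$. For $\alpha<\kappa$, let $E_\alpha$ be a normal measure over the least measurable cardinal $\mu_\alpha>\alpha$, and choose $b_\alpha<\kappa$ such that $(\mu_\alpha,b_\alpha]$ is $\mu_\alpha$-rich. These intervals are pairwise disjoint for $\alpha$ in a club $C$.

We build a tree whose nodes of depth $n\ge1$ have the form
\[
v=(\alpha_0,\gamma_1,\alpha_1,\gamma_2,\dots,\alpha_{n-1},\gamma_n),\qquad
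\alpha_0\in C,\quad\mu_{\alpha_0}>\gamma_1>\dots>\gamma_n.
\]
Each node has an interval $(a_v,\lambda_v]$ and a measure $W_v$ over $\lambda_v$. For $v=(\alpha_0,\gamma_1)$, these are the $\gamma_1$-th witnesses to the richness of $(\mu_{\alpha_0},b_{\alpha_0}]$. Given $v$ of depth $n$, use that $W_v$ is a $p$-point to choose $C_v\in D_{W_v}$ such that the intervals $[\alpha,\ell_{W_v}(\alpha)]$, $\alpha\in C_v$, are pairwise disjoint and lie inside $(a_v,\lambda_v)$, with each $(\alpha,\ell_{W_v}(\alpha)]$ nonempty and $\gamma_n$-rich. The successors of $v$ are $v^\frown(\alpha,\beta)$ for $\alpha\in C_v$ and $\beta<\gamma_n$, with the corresponding witnesses to richness.

The intervals of a given depth are pairwise disjoint. Hence no $\lambda_v$ of depth $n$ lies in an interval of depth $n+1$.

Let $U_n$ be the iterated sum which selects, in order:
\begin{itemize}
\item $\alpha_0$, using $D$;
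\item $\gamma_n<\dots<\gamma_1$, using the $n$-th Fubini power of $E_{\alpha_0}$;
\item $\alpha_m$ for $1\le m<n$, using the normal projection of the measure at the node $(\alpha_0,\gamma_1,\dots,\gamma_m)$;
\item a last ordinal, using $W_v$ at the resulting node $v$ of depth $n$.
\end{itemize}
All measures after the first have completeness above $\alpha_0$. So $U_n$ is a $\kappa$-complete ultrafilter over a set of size $\kappa$. Each measure lives above the earlier coordinates. After coding tuples by ordinals, this list is therefore a presentation of $U_n$, and only its last level is non-normal.

We check Theorem \ref{main}(2) for $U_{n+1}\le_TU_n$. Fix $(J,\vec C)$ for $U_n$. Deleting $\gamma_{n+1}$ projects the $(n+1)$-st power of $E_{\alpha_0}$ onto the $n$-th. So at every level of $U_{n+1}$ but the last, almost every measure is the normal projection of a measure indexed in $J$, and is dominated by $J$. At the last level, for almost every $v'=v^\frown(\alpha_n,\gamma_{n+1})$, the index of $W_v$ is in $J$ and $\alpha_n$ lies in the corresponding set of $\vec C$. Thus $\lambda_{v'}\in S(J,\vec C)$.

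For strictness, let $J$ be the whole index set of $U_{n+1}$, and let $\vec C$ use the sets $C_{v'}$ at the last level. Then $S(J,\vec C)$ is contained in the union of the intervals of depth $n+1$, and so are the cardinals carrying the non-normal measures indexed in $J$. For $v$ of depth $n$, it follows that $\lambda_v\notin S(J,\vec C)$ and $w_J(D_{W_v})\le2<w(W_v)$. So condition (2) fails, and $U_n\not\le_TU_{n+1}$.
\end{proof}

\section{Open problems and further directions}

Under \UA\ alone, Theorem \ref{main} applies to the sound ultrafilters over every cardinal, but we have no classification of the remaining ones. Soundness enters through Lemma \ref{guess} and Theorem \ref{linear}.

\begin{question}
Is there a classification of the cofinal types of all $\sigma$-complete ultrafilters from \UA\ alone?
\end{question}

Our use of Lemma \ref{transfer} needs each factor to have completeness above its index. This can fail for a factor whose completeness is smaller than its underlying cardinal.

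\begin{question}
Assume \UA. Which further invariants are needed when supercompactness measures are allowed as factors?
\end{question}

\begin{question}
Under (H), do any two cofinal types of $\sigma$-complete ultrafilters have a greatest lower bound among such types?
\end{question}

\end{document}
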